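\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\sG}{\ensuremath{\mathscr G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\KL}{KL}

\title{The cost of list colouring a random graph on-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the on-line choice number of the binomial random graph $\sG(n,p)$ is asymptotically almost surely asymptotic to its chromatic number whenever $d=np$ tends to infinity. This answers a question of Wang and Zeng, who recently proved the off-line statement. If in addition $p\le(\log n)^{-60}$, we determine the order of the difference between the two parameters: it is $\Theta(d/\log^3 d)$. In the same range, the off-line choice number exceeds the chromatic number by only $O(d\log\log d/\log^4 d)$. In particular, there are graphs of arbitrarily large choice number $k$ whose on-line choice number is $k+\Theta(k/\log^2k)$.
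\end{abstract}

\maketitle

\section{Introduction}

On-line list colouring was introduced by Schauz~\cite{Schauz} and Zhu~\cite{Zhu} as a game between Mr.\ Paint and Mrs.\ Correct. Every vertex of a graph $G$ starts with $k-1$ erasers. In a round, Mr.\ Paint presents a non-empty set $S$ of uncoloured vertices. Mrs.\ Correct colours an independent subset of $S$ and spends one eraser at each remaining vertex of $S$. She loses if she cannot do so, and wins once every vertex is coloured. The graph is \textbf{$k$-paintable} if she has a winning strategy. The least such $k$ is the \textbf{on-line choice number}, or \textbf{paintability}, $\chi_P(G)$.

\bigskip

We play this game on the \textbf{binomial random graph} $\sG(n,p)$, in which each pair of vertices from $[n]=\{1,\dots,n\}$ is an edge with probability $p=p(n)$, independently of the other pairs. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability tends to $1$ as $n\to\infty$. We write $f\sim g$ for $f=(1+o(1))g$, and logarithms are natural.

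\bigskip

The \textbf{choice number} $\chi_L(G)$ is the least $k$ such that $G$ can be properly coloured from any assignment of lists of $k$ colours to its vertices. The lists may all be equal, and Mr.\ Paint may reveal a fixed assignment one colour at a time. Hence $\chi(G)\le\chi_L(G)\le\chi_P(G)$, where $\chi(G)$ is the chromatic number. Zhu~\cite{Zhu} asked whether $\chi_P-\chi_L$ is bounded. Duraj, Gutowski and Kozik~\cite{DGK} showed that it is not: for balanced complete bipartite graphs it is logarithmic in $\chi_L$. We know of no earlier example with a larger gap.

\bigskip

The asymptotic value of $\chi(\sG(n,p))$ is due to Bollob\'as~\cite{Bol} and \L uczak~\cite{Luc}. Much sharper estimates for sparse graphs appear in~\cite{AN,CPS}. Alon, Krivelevich and Sudakov~\cite{AKS} conjectured that a.a.s.\ $\chi_L\sim\chi$ whenever $np\to\infty$. After partial results, among them~\cite{KSVW,KV}, this was recently proved by Wang and Zeng~\cite{WZ}.

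The on-line problem was studied by Frieze, Mitsche, P\'erez-Gim\'enez and Pra\l at~\cite{FMPP}. They proved that a.a.s.
\begin{equation}\label{eq:FMPP}
\chi_P(\sG(n,p))\sim\chi(\sG(n,p))\quad\text{if}\quad(\log\log n)^{1/3}(\log n)^2n^{-1/3}\ll p\le1-\eps
\end{equation}
for a constant $\eps>0$. For smaller $p$ with $np\ge(\log n)^{2+\eps}$, they bounded the ratio of the two parameters by a constant between $2$ and $4$. Wang and Zeng~\cite{WZ} asked whether $\chi_P\sim\chi$ holds whenever $np\to\infty$. Our first theorem shows that it does.

\begin{thm}\label{thm:all}
Let $0<p<1$ with $np\to\infty$, and let $G\in\sG(n,p)$. Then, a.a.s., $\chi_P(G)\sim\chi(G)$.
\end{thm}

For sparse graphs we can say how far apart the parameters are. Put
\[
d=np,\qquad q=\log\frac1{1-p},\qquad g(x)=\frac{2x\log x}{q}\quad(x\ge1),\qquad\chi_0=g^{-1}(n).
\]
The number $\chi_0$ is essentially the first moment threshold for colourability. If $p\to0$ and $d\to\infty$, then
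\[
\chi_0=\frac{nq}{2(\log d-\log\log d-\log2+o(1))}\sim\frac{d}{2\log d}.
\]

\begin{thm}\label{thm:online}
There is an absolute constant $c>0$ with the following property. Suppose that $d\to\infty$ and $p\le(\log n)^{-60}$, and let $G\in\sG(n,p)$. Then, a.a.s.,
\[
\chi_0+c\,\frac{d}{\log^3d}\le\chi_P(G)\le\chi_0+\left(\frac12+o(1)\right)\frac{d}{\log^3d}.
\]
\end{thm}

\begin{thm}\label{thm:offline}
Under the assumptions of Theorem~\ref{thm:online}, a.a.s.\ both $\chi(G)$ and $\chi_L(G)$ are equal to
\[
\chi_0+O\left(\frac{d\log\log d}{\log^4d}\right).
\]
\end{thm}

Together, these two theorems separate on-line from off-line list colouring.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:online}, a.a.s.
\[
\chi_P(G)-\chi(G)\sim\chi_P(G)-\chi_L(G)=\Theta\left(\frac{d}{\log^3d}\right)=\Theta\left(\frac{\chi_L(G)}{\log^2\chi_L(G)}\right).
\]
\end{cor}

We do not determine the leading constant in this corollary, and for $p>(\log n)^{-60}$ we obtain only Theorem~\ref{thm:all}. The exponent $60$ has not been optimized.

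\section{Preliminaries}\label{sec:prelim}

We identify a graph with its edge set. Our main probabilistic tool turns a second moment estimate into a very small failure probability. Combining the second moment method with concentration goes back to Frieze~\cite{Frieze}, and the edge-by-edge coupling in the proof is Marton's~\cite{Marton}. We gain by planting many copies of the desired structure at once.

\begin{lem}\label{lem:plant}
Let $G\in\sG(n,p)$ with $0<p\le1/2$, and let $F$ be a random set of at most $f$ pairs of vertices. Put $\rho=\max_{F'}\ex\exp(q|F\cap F'|)$, where $F'$ ranges over the possible values of $F$. Let $M$ be a positive integer such that $M\,\pr(\xi\in F)\le1$ for every pair $\xi$, and let $0<\Delta\le32pf$. Suppose that $\cB$ is a family of graphs on $[n]$ such that $\ex|F\cap G'|\ge\Delta$ for every random graph $G'$ with values in $\cB$, however it is coupled with $F$. Then
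\[
\pr(G\in\cB)\le\exp\left(M^2\log\rho-\frac{M\Delta^2}{128pf}\right).
\]
\end{lem}

\begin{proof}
We may assume that $\cB$ is non-empty. Let $F_1,\dots,F_M,F_1',\dots,F_M'$ be copies of $F$, independent of one another and of $G$. Put $H=G\setminus\bigcup_iF_i$, and let $P$ and $Q$ be the laws of $G$ and $H$. The ratio $Q(H)/P(H)$ is the average, over the sets $F_j'$, of
$\mathbf 1\{H\cap\bigcup_jF'_j=\emptyset\}\exp(q|\bigcup_jF_j'|)$. Hence
\[
\ex\left[\frac{Q(H)}{P(H)}\;\Big|\;F_1,\dots,F_M\right]
=\ex_{F_1',\dots,F_M'}\exp\Big(q\Big|\bigcup_iF_i\cap\bigcup_jF_j'\Big|\Big)
\le\Big(\ex_{F_1'}\prod_{i}e^{q|F_i\cap F_1'|}\Big)^M.
\]
Two applications of Jensen's inequality bound the relative entropy:
\begin{equation}\label{eq:KL}
\KL(Q\|P)=\ex\log\frac{Q(H)}{P(H)}\le M\log\ex\prod_{i}e^{q|F_i\cap F_1'|}\le M^2\log\rho.
\end{equation}

Let $\nu=P(\,\cdot\mid\cB)$, so that $\KL(\nu\|P)=-\log P(\cB)$. Order the pairs, and construct a graph $G'$ one pair at a time. Let $a_\xi$ be the probability that $\xi\in H$, given the restriction of $H$ to earlier pairs; note that $a_\xi\le p$. Let $b_\xi$ be the $\nu$-probability that $\xi$ is an edge, given the part of $G'$ constructed so far. Using fresh randomness, put $\xi$ into $G'$ with probability $\min(1,b_\xi/a_\xi)$ if $\xi\in H$, and with probability $(b_\xi-a_\xi)_+/(1-a_\xi)$ if $\xi\notin H$. Given both graphs on earlier pairs, $\xi\in G'$ with probability $b_\xi$. So $G'$ has law $\nu$.

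Let $m_\xi$ be the number of sets $F_i$ containing $\xi$. If $m_\xi>0$, then $\xi\notin H$. Therefore
\begin{equation}\label{eq:couple}
M\Delta\le\ex\sum_{\xi\in G'}m_\xi\le2\,\ex\sum_\xi m_\xi\big(|a_\xi-p|+|b_\xi-p|\big).
\end{equation}
Let $\kl(z)$ be the relative entropy of Bernoulli$(z)$ with respect to Bernoulli$(p)$. For all real $\theta$ we have $\theta z\le\kl(z)+\log(1-p+pe^\theta)$. Using this for $\pm\theta$, we obtain
\begin{equation}\label{eq:young}
\theta|z-p|\le\kl(z)+p(e^\theta-1-\theta)\qquad(\theta\ge0).
\end{equation}
Set $t=\Delta/(32pf)\le1$. The variable $m_\xi$ is binomial with mean $\lambda_\xi\le1$, so
\[
\ex(e^{tm_\xi}-1-tm_\xi)\le\exp(\lambda_\xi(e^t-1))-1-t\lambda_\xi\le4t^2\lambda_\xi.
\]
Moreover $\sum_\xi\lambda_\xi\le Mf$. By the chain rule, $\ex\sum_\xi\kl(a_\xi)=\KL(Q\|P)$ and $\ex\sum_\xi\kl(b_\xi)=\KL(\nu\|P)$. Now~\eqref{eq:KL}, \eqref{eq:couple} and~\eqref{eq:young} with $\theta=tm_\xi$ give
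\[
tM\Delta/2\le M^2\log\rho-\log P(\cB)+8t^2pMf,
\]
which is the required bound.
\end{proof}

In the rest of this section, and in Sections~\ref{sec:online} and~\ref{sec:offline}, we let $G\in\sG(n,p)$ with $d\to\infty$ and $p\le(\log n)^{-60}$. We put
\[
L=\log d,\qquad r_0=\left\lceil\frac d{L^6}\right\rceil,\qquad N=g(r_0)\sim\frac{2n}{L^5},\qquad D=\lceil40pN\rceil,\qquad\delta=\frac{1+L^{-1/2}}{L^2}.
\]
Note that $q\sim p\le L^{-60}$ and $D=\Theta(d/L^5)$. The function $g$ is convex and $g(x)/x$ is increasing. Inequalities are asserted for $n$ sufficiently large.

The expected number of proper $\ell$-colourings of $G$ is at most $\exp(n\log\ell-qn^2/(2\ell)+qn/2)$. This tends to $0$ for $\ell\le(1-L^{-4})\chi_0$. Hence, a.a.s.,
\begin{equation}\label{eq:first}
\chi(G)\ge(1-L^{-4})\chi_0.
\end{equation}

Call a set of vertices \textbf{closed} if no vertex outside it has more than $D$ neighbours in it. The \textbf{closure} of a set is its smallest closed superset. It is obtained by repeatedly adding a vertex that has more than $D$ neighbours in the current set. \L uczak~\cite{Luc2} used closures of this kind to deal with exceptional vertices.

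\begin{lem}\label{lem:sparse}
A.a.s.\ the following hold.
\begin{itemize}
\item[(i)] Every set $S$ can be ordered so that each of its vertices has at most $8p|S|+2L$ earlier neighbours. This bound is at most $D$ if $|S|\le3N$.
\item[(ii)] The closure of any set of at most $N$ vertices has at most $3N$ vertices.
\end{itemize}
\end{lem}

\begin{proof}
Write $z=ps$. The probability that some $s$ vertices span more than $s(4z+L)$ edges is at most
\[
\left[\frac{ed}{z}\left(\frac{ez}{8z+2L}\right)^{4z+L}\right]^s.
\]
The bracket is at most $ed(e/8)^L=o(1)$ if $z\ge1$, and at most $ed(e/(2L))^L=o(1)$ if $z<1$. So a.a.s.\ there is no such set for any $s$, and (i) follows. If $\lceil N\rceil$ vertices were added in forming the closure in (ii), some set of at most $3N$ vertices would span more than $ND>3N(12pN+L)$ edges, which is impossible.
\end{proof}

The next lemma supplies the moves of Mrs.\ Correct. One should think of $r(v)$ as the number of colours still available to $v$.

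\begin{lem}\label{lem:move}
A.a.s.\ the following holds. Let $S\subseteq[n]$, and let $r(v)\in(r_0,d]$, $v\in S$, be integers with $\sum_{v\in S}1/g(r(v))\le1-\delta$. Then there is an independent set $I\subseteq S$ such that
\[
\sum_{v\in S\setminus I}\frac1{g(r(v)-1)}\le\sum_{v\in S}\frac1{g(r(v))}.
\]
\end{lem}

\begin{proof}
Put
\[
w_v=\frac1{g(r(v)-1)},\qquad\lambda_v=1+\log r(v),\qquad x_v=\frac{g'(r(v))}{g(r(v))}=\frac{2\lambda_v}{q\,g(r(v))}=\frac{1+1/\log r(v)}{r(v)}.
\]
By convexity, $w_v-1/g(r(v))\le w_vx_v$. It therefore suffices to find an independent set $I\subseteq S$ with
\begin{equation}\label{eq:goal}
w(I):=\sum_{v\in I}w_v\ge\sum_{v\in S}w_vx_v.
\end{equation}
If $|S|\le n/L^7$, then Lemma~\ref{lem:sparse}(i) gives a colouring of $G[S]$ with at most $r_0/2$ colours. Since $x_v\le2/r_0$, its heaviest class satisfies~\eqref{eq:goal}.

Now fix $S$ and $r$ with $|S|>n/L^7$, and let $\cB$ be the family of graphs in which no independent subset of $S$ satisfies~\eqref{eq:goal}. There are at most $(d+1)^n$ choices of $S$ and $r$, so it is enough to show that $\pr(G\in\cB)\le\exp(-nd^{0.05})$.

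Let $\eps=L^{-3}$, $y_v=(1+\eps)x_v$, $K=\sum_{v\in S}y_v$ and $K'=(1+\eps)K$. Then
\[
1/d\le y_v\le2L^6/d,\qquad L^{53}\le1/(pL^7)\le K\le3L/q.
\]
By the Cauchy--Schwarz inequality and the hypothesis on $r$,
\[
\frac{qK'^2}2=(1+\eps)^4\,\frac2q\Big(\sum_{v\in S}\frac{\lambda_v}{g(r(v))}\Big)^2\le(1+\eps)^3(1-\delta)\sum_{v\in S}y_v\lambda_v.
\]
On the other hand, $\lambda_v=L+O(\log L)$, and so
\[
\log(e/y_v)\ge\lambda_v-1/\log r(v)-\eps\ge\big(1-L^{-2}-O(L^{-3}\log L)\big)\lambda_v.
\]
Writing $Y=\sum_{v\in S}y_v\log(1/y_v)$, we conclude from the choice of $\delta$ that
\begin{equation}\label{eq:entropy}
(1-\eps)Y+K-qK'^2/2\ge K/L^2.
\end{equation}

Call $J\subseteq S$ \textbf{typical} if $|J|\le K'$ and $\sum_{v\in J}\log(1/y_v)\ge(1-\eps)Y$. Let $I_0$ contain each $v\in S$ independently with probability $y_v$. Let $I=I_0$ if $I_0$ is typical, and $I=\emptyset$ otherwise. By Chebyshev's inequality, $I_0$ is atypical with probability $O(1/(\eps^2K))=O(L^{-47})$.

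Put $w^*=\max_vw_v$ and $\bar w=\ex w(I_0)$. Any two weights differ by a factor of at most $2L^6$, so $\bar w\ge Kw^*/(2L^6)$ and $\ex w(I_0)^2\le\bar w^2+w^*\bar w\le2\bar w^2$. By the Cauchy--Schwarz inequality, $\ex w(I)=(1-O(L^{-23}))\bar w$. Thus
\[
\ex w(I)-\sum_{v\in S}w_vx_v\ge\eps\bar w/2\ge w^*\Delta,\qquad\text{where }\Delta=K/L^{10}.
\]
Let $F$ be the set of pairs inside $I$, and let $G'\in\cB$. Deleting one end of each edge of $G'[I]$ leaves an independent set, so $w(I)-w^*|F\cap G'|<\sum_vw_vx_v$. Hence $\ex|F\cap G'|\ge\Delta$ under every coupling. We show below that
\begin{equation}\label{eq:rho}
\log\rho\le d^{-1.25}/q.
\end{equation}
Lemma~\ref{lem:plant}, with $f=K^2$ and $M=\lceil d^{1.1}\rceil$, then gives
\[
\log\pr(G\in\cB)\le2nd^{-0.05}-\frac{nd^{0.1}}{128L^{20}}\le-nd^{0.05},
\]
as required.

To prove~\eqref{eq:rho}, write $\kappa=1/q$, fix a typical set $J$, and let $X=|I\cap J|$. For $j\ge1$ we have $\pr(X=j)\le(e\mu/j)^j$, where $\mu=\sum_{v\in J}y_v\le\kappa d^{-1+o(1)}$. We split $\ex\exp(q\binom X2)$ into four parts according to the value $j$ of $X$. Put $j_0=\max(1,\kappa d^{-2/3})$.

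The values $j\le j_0$ contribute at most $\exp(\kappa d^{-4/3})$.

A value $j_0<j\le\kappa$ contributes at most $(5\mu/j)^j$. If $\kappa\le d^{0.7}$, these terms sum to $O(\mu^2)\le\kappa d^{-1.3+o(1)}$. Otherwise $j>d^{1/30}$ and $5\mu/j\le1/2$, so they sum to at most $d^{-2}$.

A value $\kappa<j\le1.8\kappa L$ contributes at most $(e\mu d^{0.9}/j)^j\le2^{-j}$. These terms also sum to at most $d^{-2}$.

Finally, suppose that $X=j>1.8\kappa L$. Then $I=I_0$, and $K'-j$ is at least both $|J\setminus I_0|$ and $|I_0\setminus J|$. Also $q(K'^2-j^2)/2\ge1.8L(K'-j)$. So these values contribute at most
\begin{align*}
e^{qK'^2/2}\,\ex\,d^{-1.4|J\setminus I_0|-0.4|I_0\setminus J|}
&\le e^{qK'^2/2}\prod_{v\in J}(y_v+d^{-1.4})\prod_{v\in S\setminus J}e^{-y_v(1-d^{-0.4})}\\
&\le\exp\big(qK'^2/2-(1-\eps)Y-K+O(Kd^{-0.4})\big).
\end{align*}
By~\eqref{eq:entropy}, this is at most $d^{-2}$. Adding the four parts proves~\eqref{eq:rho}.
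\end{proof}

For Theorem~\ref{thm:offline} we also need almost optimal colourings of all induced subgraphs. The second moment involved is the one studied by Achlioptas and Naor~\cite{AN}, but a rough estimate is enough here.

\begin{lem}\label{lem:hered}
A.a.s.\ every set $U\subseteq[n]$ contains $\lceil g^{-1}(|U|)\rceil$ disjoint, possibly empty, independent sets that cover all but at most $N$ of its vertices.
\end{lem}

\begin{proof}
Fix $U$ with $|U|>N$. Let $m=\lceil g^{-1}(|U|)\rceil$ and $k=\lfloor|U|/m\rfloor$. Then $r_0\le m\le d$, $k\ge L^{60}$ and $qk/2\le\log m$. Discard fewer than $m\le N/2$ vertices, so that $km$ remain. Partition these uniformly at random into $m$ classes of size $k$, and let $F$ be the set of pairs inside classes.

This partition is a uniformly random map into $[m]$, conditioned on being balanced. The balanced vector of class sizes is the likeliest of at most $(n+1)^m$ vectors. Removing the conditioning, and treating the classes of a fixed partition separately, we get
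\[
\rho\le(n+1)^mZ^m,\qquad Z=\ex\,m^{\sum_in_i^2/k}.
\]
Here $n_1,\dots,n_m$ are the loads when $k$ balls are thrown independently and uniformly into $m$ bins.

If some load is $k-j>0.9k$, then $\sum_in_i^2\le k^2-1.8kj$. Such outcomes contribute to $Z$ at most
\[
m\sum_j\binom kjm^{-(k-j)}m^{k-1.8j}=m(1+m^{-0.8})^k.
\]
For the other outcomes, call a bin heavy if its load exceeds $\beta k$, where $\beta=L^{-30}$. If the heavy bins hold $j$ balls, then $\sum_in_i^2/k\le\beta k+0.9j$. Summing over the possible sets of at most $1/\beta$ heavy bins, we bound the contribution by
\[
(m+1)^{1/\beta}m^{\beta k}(1+m^{-0.1}/\beta)^k.
\]
Thus $\log Z=O(kL^{-29})$. Since $m\log(n+1)=O(np\log n)$, it follows that $\log\rho=O(nL^{-29})$.

Let $\cB$ consist of the graphs for which every such partition has at least $\Delta=N/2$ edges inside classes. Lemma~\ref{lem:plant}, with $f=nL/p$ and $M=\lceil L^{12}\rceil$, gives $\pr(G\in\cB)\le\exp(-\Omega(nL))$. If $G\notin\cB$, take a partition with fewer than $N/2$ edges inside classes and delete one end of each of them. A union bound over $U$ finishes the proof.
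\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

For $p$ close to $1$ we need a deterministic lemma. It is an on-line counterpart of~\cite[Theorem~1.2]{WZ}. The invariant (I3) in its proof is modelled on the one used for parts of size two by Kozik, Micek and Zhu~\cite{KMZ}.

\begin{lem}\label{lem:blocks}
Let $1\le r\le s\le n$, and let $G$ be a graph on $n$ vertices in which every set of $s$ vertices contains an independent set of size $r$. If $G$ has $m_0$ disjoint independent sets of size $r+1$, then
\[
\chi_P(G)\le\frac{n-m_0}r+2\sqrt{(r+1)sn}+4.
\]
\end{lem}

\begin{proof}
We first consider an auxiliary game. Every vertex has a counter $c(v)$, initially $\ell=\lceil(n-m_0)/r\rceil+1$. In each round Mrs.\ Correct colours a non-empty independent subset of the presented set $S$, and \textbf{exempts} at most $(r+1)s$ vertices of $S$. The counters of the other uncoloured vertices of $S$ drop by $1$. We show that she can keep all counters positive.

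Call the given sets of size $r+1$ \textbf{blocks}, and call an uncoloured vertex \textbf{free} if it is in no block. To \textbf{dissolve} a block is to declare its uncoloured vertices free. Let $m$ be the current number of blocks and $u$ the number of uncoloured vertices. Let $\phi(T)$ be the number of free vertices with counter at most $T$. She maintains the following conditions.
\begin{itemize}
\item[(I1)] Every vertex in a block has $c(v)\ge m$.
\item[(I2)] $\phi(T)\le r(T-m)$ for every integer $T\ge m$.
\item[(I3)] $\sum_{v\in J}c(v)>u$ for every block $J$.
\end{itemize}
They hold at the start, and they imply that all counters are positive.

Before a round, if some block $J$ has a vertex with counter $m$, she dissolves one such block. This could violate (I2) only at a level $T\ge m$ that is at least all $r+1$ counters in $J$. But then (I3) gives $m+rT>u\ge(r+1)m+\phi(T)$. So $\phi(T)<r(T-m)$, and (I2) survives. After this step every vertex in a block has counter larger than the number of blocks, so (I1) will hold after the round. She now uses the first rule that applies. Below, $\phi'$ denotes the new value of $\phi$.

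(a) If $S$ contains a block, she colours it. Then $m$ drops by $1$, $u$ drops by $r+1$, and $\phi'(T)\le\phi(T+1)$. So (I2) and (I3) are preserved.

In the remaining cases $S$ contains at most $r$ vertices of each block. Hence (I3) is preserved if she colours $r$ vertices or if no counter drops.

(b) If $S$ contains at least $s$ free vertices, she exempts $s$ of them with the smallest counters and colours $r$ of these. If the counter of some free vertex drops from $T+1$ to $T$, then all exempted vertices have counters at most $T+1$, so $\phi'(T)\le\phi(T+1)-r$. Otherwise $\phi'(T)\le\phi(T)$. In both cases (I2) is preserved.

(c) If $S$ contains at least $s$ vertices in blocks, she colours $r$ of them. She dissolves the blocks that lose a vertex, and exempts all presented vertices that are now free. There are at most $s+r^2\le(r+1)s$ of these. Each dissolved block yields at most $r$ free vertices, whose counters exceed the old value of $m$. No counter of a free vertex drops. So (I2) is preserved.

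(d) Otherwise $|S|<2s$. She exempts all of $S$, colours one of its vertices, and dissolves the block of that vertex, if there is one. As in (c), (I2) is preserved.

The auxiliary game has at most $n$ rounds, and hence at most $(r+1)sn$ exemptions. Put $z=\lceil\sqrt{(r+1)sn}\,\rceil$, and call a vertex \textbf{urgent} once it has been exempted $z$ times. At most $z$ vertices ever become urgent. In the real game, if the presented set contains an urgent vertex, Mrs.\ Correct colours just one such vertex and does not record the round in the auxiliary game. This happens at most $z$ times. In all other rounds she follows the strategy above. Each vertex uses at most $\ell-1+2z$ erasers, and the lemma follows.
\end{proof}

We turn to Theorem~\ref{thm:all}. It suffices to find, in every subsequence of values of $n$, a further subsequence along which the conclusion holds. For $p\le(\log n)^{-60}$, it follows from~\eqref{eq:first} and the upper bound in Theorem~\ref{thm:online}, which is proved in the next section. For $(\log n)^{-60}\le p\le1/2$, it is~\eqref{eq:FMPP}. So let $p\ge1/2$. We divide this range in much the same way as~\cite{WZ}.

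Let $X$ count the independent sets of size $r\ge2$ in a fixed set of $s$ vertices. Janson's inequality~\cite[Theorem~2.14]{JLR} gives $\pr(X=0)\le\exp(-(\ex X)^2/(2\bar\Delta))$. Here $\bar\Delta$ is the expected number of ordered pairs of such sets, possibly equal, that share at least two vertices. We have
\[
\frac{\bar\Delta}{(\ex X)^2}\le\sum_{j=2}^r\left(\frac{r^2}s\right)^je^{q\binom j2},
\]
and the terms are log-convex in $j$. By a union bound over at most $2^n$ sets, a.a.s.\ every $s$ vertices contain an independent set of size $r$, provided that
\begin{equation}\label{eq:janson}
r\,(r^2/s)^je^{q\binom j2}=o(1/n)\qquad\text{for }j=2\text{ and }j=r.
\end{equation}

Suppose first that $q=o(\log n)$. Fix $0<\eps<1$, and take $r=\lfloor(2-\eps)\log n/q\rfloor$ and $s=\lceil n/\log^4n\rceil$. Then $r\to\infty$, $r=O(\log n)$, and~\eqref{eq:janson} holds. Lemma~\ref{lem:blocks} with $m_0=0$ gives $\chi_P(G)\le(1+o(1))n/r$ a.a.s. By the first moment method, a.a.s.\ every independent set has at most $(2+o(1))\log n/q$ vertices. So $\chi(G)\ge(1-o(1))nq/(2\log n)$, and it remains to let $\eps\to0$.

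Now suppose that $q=\Omega(\log n)$. Passing to a subsequence, we find a fixed integer $r\ge1$ such that $1-p=O(n^{-2/(r+1)})$ and, if $r\ge2$, $1-p\gg n^{-2/r}$. Fix $0<\eps<1$ and let $s=\lceil\eps n\rceil$. A.a.s.\ every $s$ vertices contain an independent set of size $r$: this is trivial if $r=1$, and otherwise~\eqref{eq:janson} holds. The expected number of independent sets of size $r+2$ is $O(1)$, so a.a.s.\ they cover only $o(n)$ vertices. Let $m_0$ be the number of classes of size $r+1$ in an optimal colouring. Then
\[
n\le r\chi(G)+m_0+o(n).
\]
In particular $\chi(G)=\Omega(n)$, and Lemma~\ref{lem:blocks} gives $\chi_P(G)\le\chi(G)+O(\sqrt\eps\,n)$. Letting $\eps\to0$ completes the proof.

\section{Proof of Theorem~\ref{thm:online}}\label{sec:online}

We begin with the upper bound, and assume that $G$ satisfies Lemmas~\ref{lem:sparse} and~\ref{lem:move}. Mrs.\ Correct keeps a sum of vertex weights from increasing, as in the strategies of~\cite{DGK,Zhu}. Let
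\[
\ell=\left\lceil g^{-1}\Big(\frac n{1-\delta}\Big)\right\rceil\le\frac{\chi_0}{1-\delta}+1=\chi_0+\left(\frac12+o(1)\right)\frac d{L^3}.
\]
She gives each vertex a counter $r(v)$, initially $\ell$. Let $E$ be the set of vertices whose counter has reached $r_0$, and let $B$ be the closure of $E$. Both sets grow during the game. She also keeps an ordering of $B$. The vertices that enter $B$ in a round are placed at its end, ordered among themselves as in Lemma~\ref{lem:sparse}(i).

When $S$ is presented, she scans $S\cap B$ in this order and greedily selects a maximal independent subset $I_1$. Let $S'$ consist of the vertices of $S\setminus B$ with no neighbour in $I_1$. She applies Lemma~\ref{lem:move} to $S'$ to obtain a set $I_2$. She colours $I_1\cup I_2$ and lowers the counters on $S'\setminus I_2$ by $1$.

Consider the sum of $1/g(r(v))$ over all vertices that have not been in any of the sets $I_2$. It starts at $n/g(\ell)\le1-\delta$. By induction, Lemma~\ref{lem:move} always applies and the sum never increases. Each vertex of $E$ contributes $1/N$ to it. So $|E|\le N$ and $|B|\le3N$ throughout.

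A vertex $v$ spends at most $\ell-r_0$ erasers in rounds in which its counter drops. Whenever it spends any other eraser, a neighbour $u$ is coloured as a member of $I_1$, and each $u$ can be responsible only once. There are two possibilities. Either $u$ was in $B$ at a time when $v$ was not, or they entered $B$ together and $u$ precedes $v$. At most $D$ neighbours are of the first kind, because $B$ is always closed. At most $D$ are of the second kind, by the choice of the ordering. Hence $\chi_P(G)\le\ell+2D$, which proves the upper bound.

\medskip

The idea of the lower bound is as follows. With very few colours, Mrs.\ Correct must at some point be committed to an essentially unique colouring of the remaining vertices. Mr.\ Paint then makes her waste erasers on a small part of each class of that colouring, and uses the shortage to break up these classes. The uniqueness is in the spirit of the rigidity of colourings studied in~\cite{AC}.

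Fix a sufficiently small absolute constant $\zeta\in(0,e^{-16})$ and put $\eps=\zeta/10^4$. For the rest of this section, let
\[
\ell=\lfloor(1+\eps/L^2)\chi_0\rfloor,\qquad k=n/\ell,\qquad\ell'=\lceil\zeta\ell\rceil,\qquad t=\ell-\ell',\qquad b_0=\eps n/L^2.
\]
Then $k\ge L^{60}$, $qk/2\le\log\ell\le L$, and
\begin{equation}\label{eq:slack}
\log(\ell+1)-qk/2\le(1+o(1))\eps/L.
\end{equation}
In particular $qk\sim2L$. By the first moment method, a.a.s.\ all independent sets have size at most $1.1k$.

Call a set \textbf{regular} if its size is within $k/L$ of $k$. For a set $C\subseteq[n]$, let $C^\circ$ consist of its $\lceil k/L\rceil$ smallest elements, or of all its elements if there are fewer.

\begin{lem}\label{lem:rigid}
A.a.s.\ the following holds. Let $\cC=(C_1,\dots,C_\ell)$ be disjoint independent sets that leave $h$ vertices uncovered. Put $b=b_0+h$ and $U=[n]\setminus(C_1\cup\dots\cup C_t)$.
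\begin{itemize}
\item[(i)] $\sum_i(|C_i|-k)^2\le3bk$.
\item[(ii)] If $A\subseteq[\ell]$ and $W_i$, $i\in A$, are disjoint independent sets with $|W_i\cap C_i|\ge0.9k$, then
\[
\sum_{i\in A}|W_i\setminus C_i|\le8b+4L^{-1/2}\sum_{i\in A}|C_i\setminus(C_i^\circ\cup W_i)|.
\]
\item[(iii)] If $|U|\le2\zeta n$, and $W_1,\dots,W_m\subseteq U$ are disjoint regular independent sets, each meeting every $C_i$ in fewer than $0.9k$ vertices, then $mk/L\le b/4$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cC$ range over the sequences of $\ell$ disjoint sets of size at most $1.1k$. There are at most $(\ell+1)^n$ of them. Write $\pr_\cC$ for probability conditional on all $C_i$ being independent, and put $\sigma(\cC)=q\sum_i\binom{|C_i|}2-n\log(\ell+1)$.

Suppose that each $\cC$ comes with a family of events $\cX$, each having a score $\sigma(\cX)$, such that
\begin{equation}\label{eq:score}
\sum_\cX e^{\sigma(\cX)}\pr_\cC(\cX)\le e^{n/L^2}.
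\end{equation}
Consider the sum of $e^{\sigma(\cC)+\sigma(\cX)}$ over all pairs for which the $C_i$ are independent and $\cX$ occurs. Its expectation is at most $e^{n/L^2}$. By Markov's inequality, a.a.s.\ all these pairs satisfy $\sigma(\cC)+\sigma(\cX)\le2n/L^2$. Since $\sum_i|C_i|^2=\sum_i(|C_i|-k)^2+kn-2kh$, it then follows from~\eqref{eq:slack} that
\begin{equation}\label{eq:master}
\frac q2\sum_i(|C_i|-k)^2+\sigma(\cX)\le2Lb.
\end{equation}
Taking only the certain event, with score $0$, proves (i).

For (ii), choose $A\subseteq[\ell]$ and, for $i\in A$, sets $Y_i\subseteq[n]\setminus C_i$ and $Z_i\subseteq C_i\setminus C_i^\circ$. Put $K_i=C_i\setminus(C_i^\circ\cup Z_i)$, and require that $|K_i|\ge0.89k$ and that the sets $Y_i\cup K_i$ be disjoint. The corresponding event says that no edge joins $Y_i$ to $K_i$ for any $i\in A$. Its score is $\sum_{i\in A}(L|Y_i|/4-\sqrt L\,|Z_i|)$. The pairs involved are distinct and none lies inside a class of $\cC$. So the conditional probability of the event is at most $d^{-1.7\sum|Y_i|}$, and the sum in~\eqref{eq:score} is at most
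\[
2^\ell(1+d^{-1.45})^{n\ell}(1+e^{-\sqrt L})^n\le e^{n/L^2}.
\]
Now apply~\eqref{eq:master} with $Y_i=W_i\setminus C_i$ and $Z_i=C_i\setminus(C_i^\circ\cup W_i)$.

For (iii), assume that $|U|\le2\zeta n$. Call a regular set $W\subseteq U$ admissible if $j_i:=|W\cap C_i|<0.9k$ for every $i$. We claim that
\begin{equation}\label{eq:adm}
\sum_{W\text{ admissible}}\pr_\cC(W\text{ is independent})\le\zeta^{k/2}/2.
\end{equation}
Let $|W|=s$, and call $C_i$ heavy if $j_i>k/L$. There are at most $L+1$ heavy classes. If they contain $j$ vertices of $W$, then
\[
\pr_\cC(W\text{ is independent})=e^{-q\binom s2+q\sum_i\binom{j_i}2}\le e^{-q\binom s2}e^s\ell^{0.9j}\le\left(\frac{e^{2+o(1)}}\ell\right)^s\ell^{0.9j}.
\]
For a fixed choice of heavy classes, whose union has at most $2kL$ vertices, the sum of $\ell^{0.9j}$ over $W$ is at most
\[
\frac{(2\zeta n+2kL\ell^{0.9})^s}{s!}\le\left(\frac{3e\zeta n}s\right)^s.
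\]
Since $n/s\sim\ell$, summing over $s$ and over the heavy classes bounds the left side of~\eqref{eq:adm} by $2k(\ell+1)^{L+1}(61\zeta)^{0.9k}$. This proves~\eqref{eq:adm}, as $\zeta$ is small and $k\ge L^{60}$.

To each sequence of $m\ge0$ disjoint admissible sets, attach the event that they are all independent sets, with score $mk\log(1/\zeta)/2$. Disjoint sets involve disjoint collections of pairs, so the conditional probability factorizes. By~\eqref{eq:adm}, the sum in~\eqref{eq:score} is at most $2$. Now (iii) follows from~\eqref{eq:master} and $\log(1/\zeta)\ge16$.
\end{proof}

Assume that $G$ satisfies Lemma~\ref{lem:rigid} and has no independent set larger than $1.1k$. Suppose, for a contradiction, that Mrs.\ Correct follows a winning strategy with $\ell-1$ erasers per vertex. Then no vertex is still uncoloured after being presented $\ell$ times. Mr.\ Paint plays in three phases. Coloured vertices are always left out of the sets he presents, and a round with nothing to present is regarded as producing an empty colour class.

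In the first phase he presents all vertices $t$ times. Let $C_1,\dots,C_t$ be the sets she colours, and let $U$ be the set of remaining vertices. He could continue in the same way for $\ell'$ more rounds, so $U$ has a partition into independent sets $P_{t+1},\dots,P_\ell$. Apply Lemma~\ref{lem:rigid}(i) to
\[
\mathcal P=(C_1,\dots,C_t,P_{t+1},\dots,P_\ell),
\]
for which $b=b_0$. It shows that at most $3\eps\ell$ of these sets are not regular. By the Cauchy--Schwarz inequality, it also shows that $|U|=\ell'k+o(n)\le2\zeta n$. Let $R$ be the set of indices $i>t$ for which $P_i$ is regular. Then $|R|\ge\ell'/2$.

In the second phase he presents the set $X=\bigcup_{i\in R}P_i^\circ$ in each of $a=\lfloor\ell'/(5L)\rfloor$ rounds. Let $H\subseteq X$ be the set of vertices coloured in this phase. Since $|X|\ge\ell'k/(2L)$ and $|H|\le1.1ka$, we have
\begin{equation}\label{eq:XH}
|X\setminus H|\ge\zeta n/(4L).
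\end{equation}

The third phase has $\ell'$ rounds. The vertices of $U\setminus X$ are presented in all of them, and each vertex of $X\setminus H$ is omitted from exactly $a$ of them. Within each set $P_i^\circ\setminus H$, the omitted rounds are assigned in cyclic order. Thus every round omits at least $a|P_i^\circ\setminus H|/\ell'-1$ vertices of this set. Every vertex of $U\setminus H$ is scheduled for $\ell$ rounds in total, so the sets $Q_{t+1},\dots,Q_\ell$ coloured in this phase partition $U\setminus H$. By construction,
\begin{equation}\label{eq:omit}
|P_i\setminus(Q_j\cup H)|\ge a|P_i^\circ\setminus H|/\ell'-1\qquad\text{for all }i\in R\text{ and }j>t.
\end{equation}

Let $A$ be the set of $i\in R$ such that $|P_i\cap Q_j|\ge0.9k$ for some $j=j(i)$. The indices $j(i)$ are distinct, because $|Q_j|\le1.1k$. Put
\[
m=|R\setminus A|,\qquad x=\sum_{i\in A}|P_i\setminus(Q_{j(i)}\cup H)|,\qquad y=\sum_{i\in A}|Q_{j(i)}\setminus P_i|.
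\]
We have $H\cap P_i\subseteq P_i^\circ$. So Lemma~\ref{lem:rigid}(ii), applied to $\mathcal P$ and the sets $Q_{j(i)}$, gives
\begin{equation}\label{eq:y}
y\le8b_0+4L^{-1/2}x.
\end{equation}

Next, form a sequence $\mathcal Q$ from $(C_1,\dots,C_t,Q_{t+1},\dots,Q_\ell)$ by replacing $Q_{j(i)}$ with $P_i\cap(Q_{j(i)}\cup H)$ for each $i\in A$. Its members are disjoint independent sets, and they leave $h\le y+2mk/L$ vertices uncovered. Let $b=b_0+h$. Lemma~\ref{lem:rigid}(iii), applied to $\mathcal Q$ and the sets $P_i$ with $i\in R\setminus A$, gives $mk/L\le b/4$. Hence $b\le2(b_0+y)$.

For $i\in A$, the set $P_i$ contains the $j(i)$-th member of $\mathcal Q$. So Lemma~\ref{lem:rigid}(ii), applied to $\mathcal Q$ and these sets, gives $x\le8b$. Together with~\eqref{eq:y}, this yields $x\le144b_0+64L^{-1/2}x$. Therefore
\[
x\le150b_0=0.015\,\zeta n/L^2\qquad\text{and}\qquad mk/L=O(n/L^2).
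\]
On the other hand, \eqref{eq:XH} and~\eqref{eq:omit} give
\[
x\ge\frac a{\ell'}\left(|X\setminus H|-\frac{2mk}L\right)-\ell\ge(0.05-o(1))\frac{\zeta n}{L^2}.
\]
This contradiction shows that $\chi_P(G)>(1+\eps/L^2)\chi_0=\chi_0+(\eps/2+o(1))d/L^3$, and the theorem is proved.

\section{Proof of Theorem~\ref{thm:offline}}\label{sec:offline}

In view of~\eqref{eq:first}, we only need an upper bound on $\chi_L(G)$. Assume that $G$ satisfies Lemmas~\ref{lem:sparse}, \ref{lem:move} and~\ref{lem:hered}, and let
\[
\eta=\frac{7\delta\log L}L,\qquad\ell=\left\lceil g^{-1}\Big(\frac n{1-\eta}\Big)\right\rceil=\chi_0+O\left(\frac{d\log L}{L^4}\right).
\]
Since $\eta<\delta$, Lemma~\ref{lem:move} cannot handle colours that occur in nearly all lists. Off-line, however, such colours can be saved for later and then matched with the classes of an ordinary colouring.

\begin{lem}\label{lem:partial}
If the vertices of an induced subgraph of $G$ are given lists of $\ell$ colours, then all but at most $3N$ of them can be properly coloured from their lists.
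\end{lem}

\begin{proof}
Let $r(v)$ be the current size of the list of $v$. An uncoloured vertex is \textbf{active} while $r(v)>r_0$, and is \textbf{abandoned} after that. For a set $S$ of active vertices, put $\Phi(S)=\sum_{v\in S}1/g(r(v))$. Let $S_c$ be the set of active vertices whose lists contain the colour $c$.

If $S_c\ne\emptyset$ and $\Phi(S_c)\le1-\delta$, we may \textbf{play} $c$. That is, we give colour $c$ to the subset of $S_c$ supplied by Lemma~\ref{lem:move}, and delete $c$ from all lists. Define the potential as $\Phi$ of the active set, plus $1/N$ for each abandoned vertex. Playing a colour does not increase it.

Initially the potential is at most $1-\eta$. Play colours for as long as possible. At most $N$ vertices are abandoned, so we may assume that the set $U$ of active vertices at the end is non-empty. Let $T$ be the number of colours in their lists. Each of these colours has $\Phi(S_c)>1-\delta$, and so
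\[
\sigma:=\sum_{v\in U}\frac{T-r(v)}{g(r(v))}=\sum_c\big(\Phi(U)-\Phi(S_c)\big)\le\delta T.
\]
Since $r(v)\le T$ and $g(x)/x$ is increasing,
\[
|U|\le\frac{g(T)}T\sum_{v\in U}\frac{r(v)}{g(r(v))}\le g(T)\left(1-\eta-\frac\sigma T\right).
\]
Let $m=\lceil g^{-1}(|U|)\rceil\le T$. As $g$ is convex and $g(T)/g'(T)\ge(1-2/L)T$, we get
\begin{equation}\label{eq:spare}
T-m+1\ge(1-2/L)(\eta T+\sigma).
\end{equation}

By Lemma~\ref{lem:hered}, all but at most $N$ vertices of $U$ are covered by $m$ disjoint independent sets. Set the uncovered vertices aside. Assign distinct colours to the $m$ sets, uniformly at random from the $T$ colours. A vertex takes the colour of its set if that colour is in its list. Otherwise it is \textbf{left over}, which happens with probability $(T-r(v))/T$.

Let $X_v$ be the number of unassigned colours in the list of $v$. Conditional on $v$ being left over, $X_v$ is hypergeometric. By Vandermonde's identity, its conditional distribution satisfies
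\[
\ex\frac1{X_v+1}=\sum_{j\ge0}\frac{\binom{r(v)+1}{j+1}\binom{T-1-r(v)}{T-m-j}}{(r(v)+1)\binom{T-1}{T-m}}\le\frac T{(r(v)+1)(T-m+1)}.
\]
We have
\[
g(\max(X_v,r_0))\ge\frac{2\log r_0}{q}\cdot\frac{X_v+1}{1+1/r_0}\qquad\text{and}\qquad\frac q{2r(v)}\le\frac L{g(r(v))}.
\]
Using~\eqref{eq:spare} and $\sigma\le\delta T$, we obtain
\begin{align*}
\ex\sum_{v\text{ left over}}\frac1{g(\max(X_v,r_0))}&\le\left(1+\frac1{r_0}\right)\frac L{\log r_0}\cdot\frac\sigma{T-m+1}\\
&\le\left(1+(6+o(1))\frac{\log L}L\right)\frac\delta{\eta+\delta}\le1-\delta.
\end{align*}
Fix an assignment for which the sum is at most $1-\delta$. Restart the first procedure on the vertices left over, using only the unassigned colours and abandoning at once those with $X_v\le r_0$. The potential is now at most $1-\delta$, so we can keep playing colours until no vertex is active. At most $N$ further vertices are abandoned.
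\end{proof}

It remains to colour the exceptional vertices, which we do by the standard device of reserving colours at random (see, for example,~\cite{WZ}). Suppose that every vertex has a list of $\ell+6D$ colours. Reserve each colour independently with probability $4D/(\ell+6D)$. Call a vertex \textbf{bad} if the number of reserved colours in its list lies outside $[3D,5D]$. By Chebyshev's inequality this has probability at most $4/D\le N/n$. So we may fix the reserved colours in such a way that at most $N$ vertices are bad.

By Lemma~\ref{lem:sparse}, the closure $B$ of the set of bad vertices can be coloured greedily from the full lists. From the list of each other vertex, delete the colours used on its at most $D$ neighbours in $B$. This leaves at least $\ell$ unreserved colours and at least $2D$ reserved ones. By Lemma~\ref{lem:partial}, all but at most $3N$ vertices outside $B$ can be coloured with unreserved colours. By Lemma~\ref{lem:sparse}(i), the rest can be coloured greedily with reserved colours. Thus
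\[
\chi_L(G)\le\ell+6D=\chi_0+O\left(\frac{d\log L}{L^4}\right),
\]
which completes the proof.

\end{document}
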